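# A short proof of Agrawal's deformation theorem for overconvergent isocrystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agrawal determined the infinitesimal deformation theory of a $p$-adic differential module on an open subset of $\mathbb P^1$, with and without fixed local monodromy. His proof uses differential graded Lie algebras, Hochschild cohomology, and Crew's finiteness and duality theorem. We prove the full theorem without them. A deformation trivialized at the boundary is described by a single matrix $g$, and smoothness comes from the fact that $\partial\operatorname{tr}\log g$ has no residue. The required finiteness and duality are proved directly from partial fractions and textbook functional analysis.

## 1. The theorem

### Setting

We use the setting of [Ag, §5]. Let $K$ be a complete discretely valued field of characteristic $0$, with ring of integers $K^\circ$ and perfect residue field $k$ of characteristic $p>0$. Unadorned tensor products are over $K$. Let $Z\subset\mathbb P^1_k$ be a finite set of closed points containing $\infty$. Choose a monic $h\in K^\circ[t]$ whose reduction is squarefree and cuts out $Z\setminus\{\infty\}$. Put
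$$A=K\langle t,h^{-1}\rangle^\dagger\ \subset\ B=\prod_{z\in Z}\mathcal R_z,\qquad \partial=d/dt .$$

Here $A$ is the ring of functions $\sum_{i,j\ge0}c_{ij}t^ih^{-j}$ with $|c_{ij}|=O(r^{i+j})$ for some $r<1$. The Robba ring $\mathcal R_z$ consists of the Laurent series in $u_z$ over $K_z$ that converge on some annulus $r\le|u_z|<1$. The field $K_z$ is the unramified extension of $K$ with residue field $k(z)$. The parameters are $u_\infty=1/t$ and $u_z=t-\alpha_z$, where $\alpha_z\in K_z$ is a root of $h$ above $z$. Define
$$\operatorname{Res}:B\to K,\qquad \operatorname{Res}(b)=\sum_z\operatorname{Tr}_{K_z/K}\operatorname{res}_z(b_z\,dt).$$

Let $E$ be a finite free differential $A$-module, for example an overconvergent isocrystal on $\mathbb P^1_k\setminus Z$. Write $E=A^n$ with connection $\nabla=\partial+N$. Then $\operatorname{End}(E)$ and the product of its Robba fibres are
$$L=M_n(A)\ \subset\ V=M_n(B),\qquad\text{with derivation}\quad dx=\partial x+[N,x].$$
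The de Rham, compactly supported and parabolic cohomology groups of $\operatorname{End}(E)$ are
$$H^0=\ker(d|_L),\qquad H^1=L/dL,$$
$$H^1_c=\ker(d|_{V/L}),\qquad H^2_c=V/(L+dV),\qquad H^1_p=(L\cap dV)/dL.$$
(In [Ag], $H^*_c$ is defined by a shifted mapping cone. Since $L\subset V$, that cone is quasi-isomorphic to $d:V/L\to V/L$ in degrees $1,2$.) As in [Ag], $\operatorname{End}(E)$ is called *strict* if $\dim V/dV<\infty$. The *duality pairing* on $H^1_p$ is
$$\omega(dx,dy)=\operatorname{Res}\operatorname{tr}\bigl(x\,dy-(dx)\,y\bigr)\qquad(x,y\in V;\ dx,dy\in L).$$

### Deformations

Let $R$ be an Artinian local $K$-algebra with maximal ideal $\mathfrak m$ and residue field $K$. A *deformation* of $E$ over $R$ is an $R$-flat differential $R\otimes A$-module $F$ with an isomorphism $F/\mathfrak mF\cong E$. A *trivialization* of $F$ is an isomorphism $R\otimes(B\otimes_AE)\to B\otimes_AF$ of differential $R\otimes B$-modules lifting the identity. There are three groupoids:

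- $\mathrm{Def}(R)$, the deformations;
- $\mathrm{Def}^{+}(R)$, the deformations equipped with a trivialization (denoted $\mathrm{Def}^{\sharp,+}_E$ in [Ag]);
- $\mathrm{Def}^\sharp(R)$, the full subgroupoid of $\mathrm{Def}(R)$ of deformations admitting a trivialization.

We use the standard terminology [St]. A *deformation category* is a category $\mathcal F$ cofibred in groupoids over these rings, with $\mathcal F(K)$ trivial, such that
$$\mathcal F(R_1\times_{R_0}R_2)\longrightarrow\mathcal F(R_1)\times_{\mathcal F(R_0)}\mathcal F(R_2)\tag{RS}$$
is an equivalence whenever $R_2\to R_0$ is surjective. Its functor of isomorphism classes is $\overline{\mathcal F}$, and its tangent space is $T=\overline{\mathcal F}(K[\epsilon])$. The space $\mathrm{Inf}$ is the automorphism group of the trivial object over $K[\epsilon]$. The category is *smooth* if objects lift along all surjections, or equivalently along all small extensions.

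An *obstruction space* is a vector space $O$ with a class in $I\otimes O$ for each small extension $R'\to R=R'/I$ and each element of $\overline{\mathcal F}(R)$. The class must be functorial in the extension and vanish exactly when the element lifts.

**Theorem** (Agrawal [Ag, Theorems 6.1 and 6.2]).

**(a)** *$\mathrm{Def}$, $\mathrm{Def}^+$ and $\mathrm{Def}^\sharp$ are deformation categories, $\mathrm{Def}$ is smooth, and their invariants are as follows.*

| | $\mathrm{Def}$ | $\mathrm{Def}^+$ | $\mathrm{Def}^\sharp$ |
|---|---|---|---|
| $\mathrm{Inf}$ | $H^0$ | $0$ | $H^0$ |
| $T$ | $H^1$ | $H^1_c$ | $H^1_p$ |

**(b)** *$H^2_c$ is an obstruction space for both $\mathrm{Def}^+$ and $\mathrm{Def}^\sharp$, and the forgetful functor $\mathrm{Def}^+\to\mathrm{Def}^\sharp$ preserves obstruction classes.*

**(c)** *If $\operatorname{End}(E)$ is strict, then all three categories have hulls and $\omega$ is symplectic. In particular, $\dim H^1_p$ is finite and even.*

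**(d)** *If moreover $E$ is absolutely irreducible (that is, $\bar K\otimes E$ is irreducible), then $\mathrm{Def}^+$ and $\mathrm{Def}^\sharp$ are smooth, and $\overline{\mathrm{Def}}$ and $\overline{\mathrm{Def}}{}^\sharp$ are prorepresentable.*

### Earlier work and what is new

The theorem is Agrawal's, and his is the only earlier proof I know. Analogous results were proved by Bloch and Esnault for algebraic connections [BE, Theorem 4.10], and by Fu for framed deformations of $\ell$-adic sheaves [Fu]. The contribution of this note is a shorter proof with fewer prerequisites.

| Ingredient in [Ag] | Replacement here |
|---|---|
| The Hochschild complex, its multiplicative comparison with the de Rham complex, and quasi-isomorphism invariance of Deligne groupoids | Lifting a basis (Lemma 1) |
| Fibre products of Deligne groupoids and abstract obstruction calculus | Lifting one matrix (formula (1)) |
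| A separate smoothness theorem in rank one, and compatibility of obstructions with determinants | One trace identity (formula (6)) |
| Crew's theorem [C1, Theorem 9.5] and a lemma on LF-spaces [C2, Lemma 1], both quoted | A short direct proof of the case needed (Proposition 3), with no topology on the Robba ring |

Several ideas are borrowed. Killing obstructions by a trace appears in [BE] and [Ag]. The residue pairing is the one used by Crew [C1], whose theorem covers arbitrary curves. Applying the open mapping theorem after adding a finite-dimensional complement is a classical device, also used in [C2]. The final step of our finiteness proof is the Schwarz lemma argument familiar from complex geometry.

We quote only the following textbook results.

- **Functional analysis over $K$** [Sn, §§6, 8]. A linear map of Fréchet spaces with closed graph is continuous. A continuous linear surjection of Fréchet spaces is open. A pointwise bounded family of continuous linear forms on a Banach space is bounded in norm.
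- **Schlessinger's criterion** ([Sc, Theorem 2.11]; for groupoids, [St, Tags 06IX, 06J8, 06JM]). A deformation category $\mathcal F$ with $\dim T<\infty$ has a hull. If also $\operatorname{Aut}(x')\to\operatorname{Aut}(x)$ is surjective for every morphism $x'\to x$ over a surjection of rings, then $\overline{\mathcal F}$ is prorepresentable.

## 2. Deformations as matrices: proof of (a) and (b)

Consider the groups
$$G(R)=1+\mathfrak m\otimes L,\qquad G^\sharp(R)=1+\mathfrak m\otimes V,\qquad C(R)=1+\mathfrak m\otimes\ker(d|_V).$$
Each of these functors takes surjections to surjections. The group $G^\sharp(R)$ acts on $\mathfrak m\otimes V$ by the rule $g(\nabla+\mu)g^{-1}=\nabla+g*\mu$. Explicitly,
$$g*\mu=g\mu g^{-1}-(dg)g^{-1}.$$
The stabilizer of $0$ is $C(R)$. Put
$$X(R)=\mathfrak m\otimes L,\qquad X^+(R)=\{g\in G^\sharp(R):g*0\in X(R)\},\qquad X^\sharp(R)=X^+(R)*0 .$$
The group $G$ acts on $X$ and $X^\sharp$ by $*$, and on $X^+$ by left multiplication.

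**Lemma 1.** *$\mathrm{Def}$, $\mathrm{Def}^+$ and $\mathrm{Def}^\sharp$ are equivalent to the action groupoids $[X/G]$, $[X^+/G]$ and $[X^\sharp/G]$.*

*Proof.* Send $\mu\in X(R)$ to $F_\mu=((R\otimes A)^n,\nabla+\mu)$. This is compatible with change of $R$.

Given any deformation $F$, lift the basis of $E$ to get a map $(R\otimes A)^n\to F$. It is surjective because $\mathfrak m$ is nilpotent. By flatness its kernel $J$ satisfies $J=\mathfrak mJ$, so $J=0$. Hence $F$ is isomorphic to some $F_\mu$.

An isomorphism $F_\mu\to F_\nu$ is a matrix $a\in G(R)$ with $a*\mu=\nu$. A trivialization of $F_\mu$ is a matrix $g\in G^\sharp(R)$ with $g*0=\mu$. Thus $g$ determines $\mu$, and $a$ carries the trivialization $g$ to $ag$. ∎

**Lemma 2.** *Let $R'\to R$ be surjective and $g\in X^+(R)$. If $\mu'\in X^\sharp(R')$ lifts $g*0$, then $\mu'=g'*0$ for some lift $g'\in X^+(R')$ of $g$.*

*Proof.* Write $\mu'=g''*0$. The image of $g''$ over $R$ is $gc$ for some $c\in C(R)$. Lift $c$ to $c'\in C(R')$ and take $g'=g''c'^{-1}$. ∎

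**Proof of (a).** Let $R=R_1\times_{R_0}R_2$ with $R_2\to R_0$ surjective. Since $\mathfrak m=\mathfrak m_1\times_{\mathfrak m_0}\mathfrak m_2$, we have
$$Y(R)=Y(R_1)\times_{Y(R_0)}Y(R_2)$$
for $Y=G,\ G^\sharp,\ X,\ X^+$. The same holds for $X^\sharp$. Indeed, given a compatible pair $(\mu_1,\mu_2)$, write $\mu_1=g_1*0$. Lemma 2 gives $g_2$ with $g_2*0=\mu_2$ and with the same image over $R_0$ as $g_1$. Then $(\mu_1,\mu_2)=(g_1,g_2)*0$.

So in all three cases the functor (RS) is fully faithful, and its image contains every pair glued by the identity. Any gluing isomorphism in $G(R_0)$ lifts to $G(R_2)$, so every glued pair is isomorphic to such a pair. This proves (RS). Smoothness of $\mathrm{Def}$ holds because $X$ preserves surjections.

Over $K[\epsilon]$ we have $(1+\epsilon x)*\epsilon y=\epsilon(y-dx)$. Hence $X$, $X^+$ and $X^\sharp$ become the vector spaces
$$L,\qquad\{x\in V:dx\in L\},\qquad L\cap dV.$$
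For $\ell\in L$, the element $1+\epsilon\ell$ acts on them by translation by $-d\ell$, $\ell$ and $-d\ell$ respectively. Taking stabilizers and quotients gives the table. ∎

**Proof of (b).** Let $R'\to R$ be a small extension with kernel $I$, so that $\mathfrak m'I=0$. Given $g\in X^+(R)$, choose any lift $\tilde g\in G^\sharp(R')$. Since $g*0\in X(R)$, we can write
$$\tilde g*0=\mu'+w,\qquad \mu'\in X(R'),\quad w\in I\otimes V,\tag{1}$$
and $w$ is unique modulo $I\otimes L$. The other lifts of $g$ are $(1+x)\tilde g$ with $x\in I\otimes V$, and this change replaces $w$ by $w-dx$. Therefore
$$o(g)=[w]\in I\otimes V/(L+dV)=I\otimes H^2_c$$
is well defined, and it vanishes exactly when $g$ lifts to $X^+(R')$. By Lemma 2, this happens exactly when $g*0$ lifts to $X^\sharp(R')$. Lifting up to isomorphism is the same condition, because $G(R')\to G(R)$ is surjective. The class is functorial, since (1) can be pushed forward along any map of small extensions.

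Finally, let $a\in G(R)$ and $c\in C(R)$, with lifts $\tilde a\in G(R')$ and $\tilde c\in C(R')$. Then $(\tilde a\tilde g\tilde c)*0=\tilde a*\mu'+w$, so $o(agc)=o(g)$. Thus $o(g)$ depends only on the isomorphism class of $g*0$ in $\mathrm{Def}^\sharp(R)$, and it serves as the obstruction for both categories. ∎

## 3. Finiteness and duality

Define a symmetric bilinear form on $V$ by $(x,y)=\operatorname{Res}\operatorname{tr}(xy)$. Since $\operatorname{tr}d(xy)=\partial\operatorname{tr}(xy)$ and derivatives have no residue,
$$(dx,y)=-(x,dy).\tag{2}$$

**Proposition 3.** *Suppose $\dim V/dV<\infty$. Then:*

*(i) the map $a\mapsto(a,\cdot)$ is an isomorphism $H^0\to(H^2_c)^*$;*

*(ii) $\omega$ is a well-defined, alternating, nondegenerate form on $H^1_p$;*

*(iii) $H^0$, $H^1$, $H^1_c$, $H^1_p$ and $H^2_c$ are finite-dimensional.*

*Proof.* The formation of $A$, $B$ and $\operatorname{Res}$ commutes with finite unramified extension of $K$. The hypothesis and conclusions are unaffected by such an extension. So we may assume that all points of $Z$ are rational.

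**Partial fractions.** For $i\ge0$ put
$$e_{z,i}=(t-\alpha_z)^i,\quad f_{z,i}=(t-\alpha_z)^{-i-1}\quad(z\ne\infty),\qquad e_{\infty,i}=t^{-i-1},\quad f_{\infty,i}=-t^i .$$
Up to sign, the $e_{z,i}$ and $f_{z,i}$ are all the integer powers of $u_z$. They satisfy
$$\operatorname{res}_z(f_{z,i}e_{z,j}\,dt)=\delta_{ij},\qquad \operatorname{res}_z(e_{z,i}e_{z,j}\,dt)=0 .$$
Give $M_n(K)$ the maximum norm. With coefficients in $M_n(K)$ and $0<r<1$, define Banach spaces $L_r$ and a Fréchet space $P\subset V$ by
$$L_r=\Bigl\{\ell=\sum_{z,i}\ell_{z,i}f_{z,i}\ :\ \|\ell\|_r:=\sup_{z,i}|\ell_{z,i}|\,r^{-i}<\infty\Bigr\},$$
$$P=\Bigl\{x=\Bigl(\sum_ix_{z,i}e_{z,i}\Bigr)_{z\in Z}\ :\ |x|_r:=\sup_{z,i}|x_{z,i}|\,r^{i}<\infty\ \text{ for all }r<1\Bigr\}.$$

We have $L=\bigcup_rL_r$, the usual Mittag-Leffler decomposition. Indeed, the differences of the $\alpha_z$ are units, so $t^ih^{-j}$ is a $K^\circ$-linear combination of the $f_{z,m}$ with $m\le i+j$. Conversely, $f_{z,m}$ is a polynomial of degree $O(m+1)$ in $t$ and $h^{-1}$ over $K^\circ$.

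For $z'\ne z$, the expansion of $f_{z',j}$ at $z$ is a series in the $e_{z,i}$ with integral coefficients. So the expansion of $\ell\in L$ at $z$ is $\sum_i\ell_{z,i}f_{z,i}$ plus a series in the $e_{z,i}$. It follows that
$$V=L\oplus P,\qquad(\ell,x)=\sum_{z,i}\operatorname{tr}(\ell_{z,i}x_{z,i})\quad(\ell\in L,\ x\in P).\tag{3}$$
Finite sums are dense in $P$, so (3) identifies $L_r$ with the linear forms on $P$ that are bounded for $|\cdot|_r$. Hence **$L$ is the continuous dual of $P$**.

Among the forms $f_{z,i}\,dt$, only $dt/(t-\alpha_z)$ has nonzero residues, namely $1$ at $z$ and $-1$ at $\infty$. So $\operatorname{Res}(A)=0$ and $(L,L)=0$.

Let $\bar d$ be the map induced by $d$ on $P=V/L$. Its cokernel is $H^2_c$, which is finite-dimensional as a quotient of $V/dV$. Its kernel is
$$W=\{x\in P:dx\in L\}=H^1_c.$$
From (2) and $(L,L)=0$ we get
$$(\ell,\bar dx)=-(d\ell,x)\qquad(\ell\in L,\ x\in P).\tag{4}$$
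These equations cut out the graph of $\bar d$. The graph is therefore closed, and $\bar d$ is continuous.

**Claim.** *Let $\lambda$ be any linear form on $P$ such that $\lambda\circ\bar d=(\ell,\cdot)$ for some $\ell\in L$. Then $\lambda=(a,\cdot)$ for some $a\in L$ with $da=-\ell$.*

Choose a finite-dimensional complement $Q$ to $\bar dP$ in $P$. The map $P\oplus Q\to P$ given by $(x,q)\mapsto\bar dx+q$ is a continuous surjection, hence open. Its composite with $\lambda$ is continuous, so $\lambda$ is continuous. Thus $\lambda=(a,\cdot)$ with $a\in L$, and (4) gives $da=-\ell$. This proves the Claim.

**Proof of (i).** By (4), each $a\in H^0$ defines a form on $P/\bar dP$, and this form determines $a$. The Claim with $\ell=0$ shows that every form on $P/\bar dP$ arises in this way.

**Proof of (ii).** Let $dx,dy\in L$. By (2),
$$\omega(dx,dy)=2(x,dy)=-2(dx,y).$$
So this number depends only on $dx$ and $dy$, and it vanishes if $x$ or $y$ lies in $L$. By symmetry of $(\cdot,\cdot)$ it also vanishes if $x=y$. Thus $\omega$ is well defined and alternating on $H^1_p$.

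Suppose $\ell\in L\cap dV$ represents a class in the radical of $\omega$. Then $(\ell,\cdot)$ vanishes on $W=\ker\bar d$, so it equals $\lambda\circ\bar d$ for some linear form $\lambda$ on $P$. The Claim gives $\ell\in dL$.

**Proof of (iii).** By (3), $L\cap dV=dL+dW$. This subspace has finite codimension in $L$, since $\dim V/dV<\infty$. Take $r$ so close to $1$ that $L_r$ contains a complement to it, and that every expansion of $N$ converges on $r\le|u_z|<1$. For $x\in W$, the expansions of $dx=\partial x+[N,x]$ converge there too, so $dW\subset L_r$. Hence
$$L=dL+L_r.\tag{5}$$

Put $W_1=\{x\in W:|x|_r\le1\}$. By (4), $(dL,W)=0$. So (5) shows that $(\ell,\cdot)$ is bounded on $W_1$ for *every* $\ell\in L$. Fix $s$ with $r<s<1$, and regard $W_1$ as a pointwise bounded family of continuous forms on $L_s$. By uniform boundedness there is a constant $c$ with
$$|(\ell,x)|\le c\,\|\ell\|_s\qquad(\ell\in L_s,\ x\in W_1).$$
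Taking $\ell$ to be $f_{z,i}$ times a matrix unit gives $|x_{z,i}|\le cs^{-i}$ for all $x\in W_1$.

Choose $m$ with $c(r/s)^m\le|p|$. Suppose $x\in W_1$ has $x_{z,i}=0$ for all $z$ and all $i<m$. Then $|x|_r\le|p|$, so $x/p$ satisfies the same conditions. Repeating this gives $x=0$. Every element of $W$ can be scaled into $W_1$, so it is determined by its coefficients with $i<m$. Thus $H^1_c=W$ is finite-dimensional.

Finally, $H^1_p$ is a quotient of $W$ and has finite codimension in $H^1$, while $H^0$ is dual to the finite-dimensional space $H^2_c$. ∎

## 4. Proof of (c) and (d)

Part (c) follows from (a), Proposition 3(ii) and (iii), and Schlessinger's criterion.

For (d), we first check that $H^0=K$. The algebra $H^0$ is finite-dimensional, so each $a\in H^0$ satisfies a polynomial equation over $K$. For some root $\beta\in\bar K$, the endomorphism $a-\beta$ of $\bar K\otimes E$ is not injective. It is zero by irreducibility, so $a$ is a scalar.

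**Smoothness.** Since $H^0=K$, Proposition 3(i) says that $\operatorname{Res}\operatorname{tr}$ kills $L+dV$ and induces an isomorphism $H^2_c\to K$. Take $\tilde g$, $\mu'$ and $w$ as in (1). We have $\operatorname{tr}([N,\tilde g]\tilde g^{-1})=0$, and so
$$\operatorname{tr}(\tilde g*0)=-\operatorname{tr}\bigl((\partial\tilde g)\,\tilde g^{-1}\bigr)=-\partial\operatorname{tr}\log\tilde g .\tag{6}$$
Here the logarithm is a finite series in the nilpotent element $x=\tilde g-1$, and the second equality follows from $\partial\operatorname{tr}(x^j)=j\operatorname{tr}((\partial x)x^{j-1})$.

A derivative has no residue, and $\operatorname{Res}\operatorname{tr}\mu'=0$. Hence $\operatorname{Res}\operatorname{tr}w=0$, which means that $o(g)=0$. By (b), $\mathrm{Def}^+$ and $\mathrm{Def}^\sharp$ are smooth.

**Prorepresentability.** Let $\mu\in X(R)$. Its automorphisms are the elements of $G(R)$ killed by the operator $d_\mu=d+[\mu,\cdot]$ on $R\otimes L$. This operator acts as $1\otimes d$ on each $(\mathfrak m^j/\mathfrak m^{j+1})\otimes L$. Therefore
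$$\dim_K\ker d_\mu\le\dim_KR\cdot\dim_KH^0=\dim_KR .$$
The kernel contains the scalars $R$, so it equals $R$, and $\operatorname{Aut}(\mu)=1+\mathfrak m$. Automorphisms therefore lift along surjections, both in $\mathrm{Def}$ and in its full subcategory $\mathrm{Def}^\sharp$. By Schlessinger's criterion, $\overline{\mathrm{Def}}$ and $\overline{\mathrm{Def}}{}^\sharp$ are prorepresentable. ∎
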